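\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\pmiss}{{\bf p}^{\rm miss}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vu}{{\bf u}}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}

\title{SUSY Discovery Potential and Least Favorable Benchmarks
for Cascade Decays at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The potential of the Large Hadron Collider (LHC) to discover supersymmetry is
usually estimated from selected benchmark spectra. For the missing energy
signal we replace this selection by an exact minimization. Consider all cascades
of at most $n$ isotropic two-body steps, with massless visible products, from a
parent of mass $M$ to a stable sparticle of mass $m$. It is proved that the
geometric spectrum $m_i=M(m/M)^{i/n}$, produced with no transverse momentum, has
the smallest acceptance for a cut on a component of the missing momentum, at
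every threshold. The bound holds for every production mechanism and collider
energy. It extends to three-body decays, massive visible products and chargino
spin correlations. It gives a floor on the acceptance of the usual missing
energy cut, sharp floors on all positive moments of the missing energy, and the
exact worst-case luminosity for a $5\sigma$ signal in the component signature.
Least favorable benchmarks are exhibited. The analysis is at parton level and
does not cover additional cuts on jets or leptons.
\end{abstract}

\maketitle

\section{Introduction\label{intro}}

The discovery potential of the LHC for supersymmetry (SUSY) is normally
established one model at a time. For the run at $\sqrt s=7$ TeV, Altunkaynak,
Holmes, Nath, Nelson and Peim~\cite{AHNNP} simulated 21 supergravity benchmarks
and found each to be visible in several channels with at most 2~fb$^{-1}$ (see
also~\cite{Baer10}). All of their signatures require missing transverse energy
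$\met\geq200$ GeV, and none of their models was visible without a missing energy
cut. They also pointed out that any choice of benchmarks is partly subjective.

The data have since overtaken these spectra. Gluinos are excluded up to about
2.3 TeV in simplified models with a massless lightest sparticle
(LSP)~\cite{ATLAS}, and a discovery reach of 2.8 TeV is projected for natural
SUSY with 3~ab$^{-1}$~\cite{Baer16}. The method, however, is unchanged. The
intermediate masses of a cascade are set to a few chosen values, often halfway
between their neighbors~\cite{SMS}, and each choice is simulated. Such studies
show that cascades degrade the missing
energy~\cite{Alwall,photini,stealth,Cohen}. To our knowledge they have not
determined how far a cascade of given length can degrade it, or which spectrum
does so.

Here we answer both questions. For massless visible products, among all cascades
of length at most $n$ and all production mechanisms, the least favorable case is
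the geometric spectrum
\begin{equation}
m_i=M\,(m/M)^{i/n},\qquad i=0,\dots,n, \label{geo}
\end{equation}
with parents that have no transverse momentum. The precise statement is
Eq.~(\ref{main}). One consequence is the sharp inequality
\begin{equation}
\langle(\met)^2\rangle\ \geq\ m^2\left[\left(1+\frac43\sinh^2\frac Ln\right)^n-1\right],
\qquad L=\ln\frac Mm . \label{rms}
\end{equation}
Thus one calculable benchmark controls a continuum of spectra. The gain over
earlier analyses is in the set of models covered. We do not raise the mass reach
for any individually simulated model, and we compute no backgrounds.

Several of our tools are known. The flat spectrum of a boosted isotropic decay
is classical~\cite{AFK}, and its iteration for strongly hierarchical masses is
used for dark matter cascades~\cite{Mardon,Elor}. Isotropic random walks in
three-dimensional hyperbolic space, which is the space of four-velocities, are
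known to reduce to Euclidean ones~\cite{KTS,Klyachko}. The ordering of
distributions that we use is due to Birnbaum~\cite{Birnbaum}, and the
nonrelativistic limit of our Eq.~(\ref{equal}) is a case of a theorem of
Proschan~\cite{Proschan}. The new elements are the relativistic comparison of
spectra, its extension to three-body and polarized decays, and the resulting
bounds on the signal.

In Sec.~(\ref{kin}) we define the cascades and obtain the exact LSP momentum
distribution. Different spectra and decay modes are compared in
Sec.~(\ref{compare}). The main bound and the discovery luminosity are derived in
Sec.~(\ref{reach}), and benchmarks are discussed in Sec.~(\ref{bench}). We
conclude in Sec.~(\ref{concl}), and the tables are collected in
Sec.~(\ref{tables}).

\section{Analysis of cascade decay kinematics\label{kin}}

We assume R parity conservation and narrow widths, and we take the two LSPs to be
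the only invisible particles. The joint distribution of the two parent momenta is
arbitrary. Thus no assumption is made about parton distributions, initial state
radiation or $\sqrt s$.

A chain passes through masses $M=m_0>m_1>\dots>m_r=m>0$. In a two-body step
which emits a visible particle of mass $\mu_i$, the daughter has rapidity
$\ell_i$ in the rest frame of its mother, where
\begin{equation}
\cosh\ell_i=\frac{m_{i-1}^2+m_i^2-\mu_i^2}{2m_{i-1}m_i}.
\end{equation}
For $\mu_i=0$ this gives $\ell_i=\ln(m_{i-1}/m_i)$. For a three-body step with
two massless fermions we set $\mu_i=0$, so that $\ell_i$ is the largest possible
rapidity. Now
$m_{i-1}=m_i\cosh\ell_i+(\mu_i^2+m_i^2\sinh^2\ell_i)^{1/2}\leq
e^{\ell_i}(m_i+\mu_i)$. Iterating, the total rapidity obeys
\begin{equation}
\sum_i\ell_i\ \geq\ \ln\frac{M}{m+\sum_i\mu_i}, \label{budget}
\end{equation}
with equality when all $\mu_i$ vanish.

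We call a decay a {\it kick} if, in the rest frame of the initial particle, the
final sparticle has an isotropic direction and a rapidity $\chi$, both
independent of all earlier momenta and of the other chain. Our chains are
sequences of kicks of three types, and each type is assigned a length.
\begin{itemize}
\item[(a)] An isotropic two-body decay has length 1.
\item[(b)] An isotropic three-body decay to a sparticle and two massless
fermions has length 3. The matrix element may be flat, or that of a
chirality-conserving contact interaction.
\item[(c)] Two successive two-body decays through a polarized spin-$\frac12$
particle have length 4. The first decay is isotropic. The second has the
distribution $(1+\alpha\cos\theta)/2$ in the helicity angle, with any
$|\alpha|\leq1$.
\end{itemize}
Scalars decay isotropically. At tree level, CPT invariance gives the same for the
daughter of a gluino or neutralino of any polarization, once charge conjugate
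channels are summed~\cite{Majorana}. Type (c) describes a chargino from squark
decay. For example, $\tilde g\to\bar q\tilde q\to q\bar q\chi^0_1$ has length 2,
$\tilde g\to q\bar q\chi_1^0$ through heavy squarks has length 3, and
$\tilde g\to\bar q\tilde q\to\bar qq'\chi^\pm\to\bar qq'W\chi_1^0$ with a
hadronic $W$ has length 5.

We denote by ${\cal C}(n,L)$ the class of chains with LSP mass $m$, total length
at most $n$, and $\sum_i\ell_i\geq L>0$. The {\it geometric chain} of this class
has $n$ steps of type (a), each of rapidity $L/n$. For massless visible products
it is Eq.~(\ref{geo}).

Fix a transverse unit vector $\ve$. For a sparticle whose four-velocity has
spatial part $\vu$, write $\vu\cdot\ve=\sinh s$. A kick takes $u^\mu$ to
$u^\mu\cosh\chi+\nu^\mu\sinh\chi$, where $\nu$ is a uniformly distributed unit
vector in the rest frame. The projection of $\ve$ on that frame has length
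$\cosh s$, and any component of $\nu$ is uniform on $[-1,1]$. Hence
\begin{equation}
\sinh s'=\sinh s\cosh\chi+\xi\cosh s\sinh\chi , \label{kick}
\end{equation}
with $\xi$ uniform on $[-1,1]$. In other words, $\sinh s'$ is uniform between
$\sinh(s-\chi)$ and $\sinh(s+\chi)$. The density of $s'$ is therefore
\begin{equation}
\frac{\cosh s'}{\cosh s}\,h_\chi(s'-s),\qquad
h_\chi(v)=\frac{\Theta(\chi-|v|)}{2\sinh\chi}, \label{trans}
\end{equation}
with $h_0$ a delta function. If $\chi$ has density $\pi(\chi)$, one replaces
$h_\chi$ by its average $h$, which we call the kernel of the kick. It satisfies
\begin{equation}
\pi(\chi)=-2\sinh\chi\;h'(\chi). \label{pi}
\end{equation}

When kicks are composed, the intermediate factors $\cosh s$ in Eq.~(\ref{trans})
cancel. {\it The kernel of a chain is thus the convolution of the kernels of its
kicks, and it does not depend on their order.} By rotational invariance the whole
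chain is itself a kick, with $\chi$ the LSP rapidity in the parent frame. For a
parent at rest, the LSP momentum along $\ve$ is
\begin{equation}
X=m\,\xi\sinh\chi ,
\end{equation}
and its density at $X=m\sinh s$ is $h(s)/m$. For the geometric chain we write
$X_*$ and $h_*$. With $\ell=L/n$ and $y_+=y\,\Theta(y)$, the convolution of $n$
equal boxes gives
\begin{equation}
h_*(s)=\frac{1}{(n-1)!\,(2\sinh\ell)^n}\sum_{k=0}^n(-1)^k\binom nk
\,(L-2k\ell-|s|)_+^{\,n-1}. \label{spline}
\end{equation}

\section{Comparison of sparticle spectra and decay modes\label{compare}}

We write $X\succeq Y$ if $\Prob(|X|>c)\geq\Prob(|Y|>c)$ for all $c\geq0$. For
kernels, $h\succeq\tilde h$ means that the corresponding variables $X$ are so
ordered. Two elementary facts will be used often.

First, suppose that the difference of two probability densities on $[0,\infty)$
changes sign once, from negative to positive. Then the first density has the
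larger tail at every point. This crossing rule applies in particular when the
ratio of the densities is nondecreasing. Second, since $X=m\xi\sinh\chi$, a
larger tail for $\chi$ implies a larger tail for $|X|$.

We now show in four steps that
\begin{equation}
X\succeq X_*\qquad\text{for every chain in }{\cal C}(n,L). \label{onechain}
\end{equation}

{\it (A) Replacing part of a chain.} For any kernel $g$,
\begin{equation}
h\succeq\tilde h\quad\Longrightarrow\quad h*g\succeq\tilde h*g. \label{replace}
\end{equation}
To see this, consider $\Prob(|\sinh s'|\leq x)$ for a kick of rapidity $\chi$
starting from $s$. It is even in $s$, so take $s\geq0$. It equals 1 as long as
$\sinh(s+\chi)\leq x$. Beyond that point it equals
\[
\frac{\left(x-\max\{\sinh(s-\chi),-x\}\right)_+}{2\cosh s\sinh\chi},
\]
which is nonincreasing in $s$. After averaging over $\chi$, the tail probability
following the kick $g$ is a nondecreasing function of $|s|$. We apply $h$ or
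$\tilde h$ first and $g$ second, and average this function over $s$. This gives
Eq.~(\ref{replace}). Since convolution is commutative, any part of a chain may be
replaced in this way.

{\it (B) Equalizing the steps.} If $r\leq n$ and $\sum_i\ell_i\geq L$, then
\begin{equation}
h_{\ell_1}*\dots*h_{\ell_r}\ \succeq\ h_* . \label{equal}
\end{equation}
For two steps $a\geq b>0$ with $a+b=\lambda$ one has
\[
(h_a*h_b)(s)=\frac{\min\{(\lambda-|s|)_+,\,2b\}}{4\sinh a\sinh b}.
\]
For $b<b'\leq\lambda/2$, the ratio $\min\{\lambda-s,2b\}/\min\{\lambda-s,2b'\}$
is nondecreasing on $[0,\lambda)$. The same holds for $b=0$, when the numerator
is replaced by a constant. By the crossing rule, moving two rapidities closer
together at fixed sum lowers the kernel in our ordering.

Now add steps of zero rapidity until there are $n$ steps. Shorten steps until
their sum is $L$, which lowers the kernel by (A). If the steps are not all equal,
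choose one above $L/n$ and one below, and move them together until one equals
$L/n$. By (A) this again lowers the kernel. After at most $n-1$ such moves we
reach $h_*$, which proves Eq.~(\ref{equal}).

{\it (C) Three-body decays.} A kick of type (b) with maximal rapidity $3a$ has
$h\succeq h_a*h_a*h_a$.

Let $z=\cosh\chi$ and $Z=\cosh3a$. The phase space of the massless pair is
constant, so $\pi(\chi)\propto W(z)\sinh^2\chi$, where $W$ is the averaged
squared matrix element. Let $P$ and $p$ be the initial and final sparticle
momenta, $k_{1,2}$ the fermion momenta, and $q=k_1+k_2$. For a contact
interaction the squared matrix element is proportional to
\[
(P\cdot k_1)(p\cdot k_2)+(P\cdot k_2)(p\cdot k_1)
+\eta\,m_{i-1}m_i\,k_1\cdot k_2,\qquad|\eta|\leq1,
\]
up to terms odd under $k_1\leftrightarrow k_2$. Using
$\langle k_1^\mu k_2^\nu\rangle=(q^2g^{\mu\nu}+2q^\mu q^\nu)/12$ one finds
\[
W\propto z^2-1+3(Z-z)(z+\eta).
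\]
Both for this $W$ and for constant $W$, the ratio $W/(Z-z)$ increases with $z$.
By the crossing rule it is enough to treat
\[
\pi(\chi)=\frac{(Z-\cosh\chi)\sinh^2\chi}{N},\qquad
N=\int_0^{3a}(Z-\cosh\chi)\sinh^2\chi\,d\chi .
\]

By Eqs.~(\ref{pi}) and (\ref{spline}), three equal steps have the density
\[
\pi_3(\chi)=\frac{\chi\sinh\chi}{2\sinh^3a}\quad(\chi\leq a),\qquad
\pi_3(\chi)=\frac{(3a-\chi)\sinh\chi}{4\sinh^3a}\quad(a\leq\chi\leq3a).
\]
On $[a,3a)$ the ratio $\pi/\pi_3$ increases, because $\cosh$ is convex. On
$(0,a]$ it is at most $2(Z-1)\sinh^4a/(aN)$, and we show that this is at most 1.
Since $(\cosh\chi-1)/\chi^2$ increases, $Z-\cosh\chi\geq(Z-1)(1-\chi^2/9a^2)$.
Integrating term by term,
\[
\frac{aN}{Z-1}\geq\sum_{k\geq1}3\cdot36^k\,\frac{2k+2}{2k+3}\,
\frac{a^{2k+2}}{(2k+2)!},\qquad
2\sinh^4a=\sum_{k\geq1}4(16^k-4^k)\frac{a^{2k+2}}{(2k+2)!}.
\]
The first series dominates the second term by term, because
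$\frac{12}{5}\,36^k>4\cdot16^k$ for $k\geq1$. Thus $\pi-\pi_3$ changes sign once,
from negative to positive, and the claim follows.

{\it (D) Polarized decays.} A kick of type (c) with step rapidities $a$ and $b$
has $h\succeq g\equiv h_d*h_d*h_d*h_d$, where $4d=\lambda=a+b$.

Here $z=\cosh\chi=\cosh a\cosh b+\sinh a\sinh b\cos\theta$, with maximum
$Z=\cosh\lambda$. We have $Z-z\propto1-\cos\theta$, and
$(1+\alpha\cos\theta)/(1-\cos\theta)$ is nondecreasing in $\cos\theta$. By the
crossing rule it is enough to treat the density $2(Z-z)/(Z-1)^2$ on $[1,Z]$. For
this density, and for the four equal steps,
\begin{align*}
-h'(s)&=\frac{Z-\cosh s}{(Z-1)^2}, &
h(0)&=\frac{\lambda Z-\sinh\lambda}{(Z-1)^2},\\
-g'(s)&=\frac{1}{32\sinh^4d}\times
\begin{cases}s(8d-3s),&s\leq2d,\\(4d-s)^2,&2d\leq s\leq4d,\end{cases} &
g(0)&=\frac{d^3}{3\sinh^4d}.
\end{align*}

We first check that $h(0)\leq g(0)$. This is equivalent to
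$3(\lambda\cosh\lambda-\sinh\lambda)\leq\lambda^3\cosh^4(\lambda/4)$. Compare the
coefficients of $\lambda^{2k+3}/(2k)!$. Both equal 1 for $k=0$. For $k\geq1$ they
are $3/[(2k+1)(2k+3)]$ on the left and $(1+4^{1-k})/8$ on the right. The
inequality follows from $1/5<1/4$ and $3/35<1/8$.

Next we show that $\rho=h'/g'$ first decreases and then increases on
$(0,\lambda)$. The function $(Z-\cosh s)/[s(8d-3s)]$ diverges at both ends of
$(0,8d/3)$. It takes any value $t$ at most three times there, since
$Z-\cosh s-t\,s(8d-3s)$ has a negative third derivative. It therefore has no
interior maximum, for one would produce a value taken four times. On $[2d,4d)$
the function $(Z-\cosh s)/(4d-s)^2$ has a positive derivative. The two forms of
$\rho$ agree in value and slope at $s=2d$, which gives the stated shape.

Since $\rho$ diverges at $0$ and at $\lambda$, the derivative of $h-g$ has the
sign pattern $(-,+,-)$. The function $h-g$ starts at a nonpositive value and ends
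at zero. It therefore changes sign once, from negative to positive. The crossing
rule, applied to the densities of $|X|$, gives $h\succeq g$.

Finally, take any chain in ${\cal C}(n,L)$. By (A), (C) and (D) we may replace
each kick of type (b) or (c) by three or four steps of type (a) with the same
total rapidity. Then (B) gives Eq.~(\ref{onechain}).

\section{Signature Analysis and Guaranteed SUSY Discovery Reach\label{reach}}

We can now state the main result. Let $\pmiss$ be the sum of the two LSP
transverse momenta, and let $X_{*1}$ and $X_{*2}$ be independent copies of $X_*$.
{\it Suppose that both chains lie in ${\cal C}(n,L)$. Then for all parent momenta
${\bf P}_j$, every transverse direction $\ve$ and every threshold $c$,}
\begin{equation}
\Prob(|\pmiss\cdot\ve|>c)\ \geq\
\Prob(|\gamma_1X_{*1}+\gamma_2X_{*2}|>c)\ \geq\
F(c)\equiv\Prob(|X_{*1}+X_{*2}|>c), \label{main}
\end{equation}
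{\it where $\gamma_j=[1+({\bf P}_j\cdot\ve)^2/M_j^2]^{1/2}$. Equality holds
throughout, for all $\ve$ and $c$, for two geometric chains whose parents have no
transverse momentum.}

For the proof, note that if $V$ is symmetric and unimodal, then $\Prob(|V+y|>c)$
is even in $y$ and nondecreasing in $|y|$. Apply Eq.~(\ref{kick}) to each whole
chain, with $\sinh s_j={\bf P}_j\cdot\ve/M_j$. This gives
\[
\pmiss\cdot\ve=m(\sinh s_1\cosh\chi_1+\sinh s_2\cosh\chi_2)
+\gamma_1X_1+\gamma_2X_2 .
\]
At fixed $\chi_1$ and $\chi_2$ the first term is a constant. The remainder is a
sum of two independent centered uniform variables, so it is symmetric and
unimodal. Dropping the first term can therefore only lower the probability.

Now average over $\chi_1$ and $\chi_2$. Each $X_j$ is a mixture of centered
uniform variables, and so it is symmetric and unimodal. Taking $V=\gamma_1X_1$,
we may replace $X_2$ by $X_{*2}$ in view of Eq.~(\ref{onechain}). In the same way
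we replace $X_1$ by $X_{*1}$, and then each $\gamma_j$ by 1. No step raises the
probability, and in the stated case each step is an equality. This proves
Eq.~(\ref{main}).

The bound $F(c)$ does not involve the parent momenta, so it survives averaging
over any production mechanism. It also survives averaging over decay paths within
the class, whatever their branching ratios. The proof allows the two chains to
belong to different classes, as in gluino-squark production, with the
corresponding $X_{*j}$. A mismeasurement of $\pmiss$ that is independent of the
decays only adds to the term that was dropped.

We turn next to $\met=|\pmiss|$. Averaging Eq.~(\ref{main}) over $\ve$ gives
\begin{equation}
\langle w_c(\met)\rangle\geq F(c),\qquad
w_c(E)=\frac2\pi\,\Theta(E-c)\arccos\frac cE, \label{weight}
\end{equation}
with the same case of equality. Moreover
\[
\Theta(E-c)\ln\frac Ec=\int_c^\infty\frac{w_t(E)\,dt}{\sqrt{t^2-c^2}},
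\]
as one checks by differentiating in $E$. Any event weight that is bounded below,
nondecreasing, and convex in $\ln\met$ is a constant plus a positive mixture of
such logarithms. {\it The mean of every such weight is therefore minimized by the
same geometric benchmark.} This includes $(\met)^q$ for all $q>0$. For $q=2$ the
minimum is Eq.~(\ref{rms}), as is verified in Sec.~(\ref{bench}).

For the usual cut, let $A_{\min}(c)$ be the infimum of $\Prob(\met>c)$ over the
class and over production. We have $\met\geq|\pmiss\cdot\ve|$, and
$w_{c\cos\phi}(E)\geq2\phi/\pi$ for $E>c$. Applying the second inequality to the
geometric benchmark, we obtain
\begin{equation}
F(c)\ \leq\ A_{\min}(c)\ \leq\ \frac{\pi}{2\phi}\,F(c\cos\phi),
\qquad0<\phi<\pi/2. \label{hard}
\end{equation}

The geometric benchmark cannot minimize the usual cut at every threshold. To see
this, take $n=2$ and parents at rest. Two direct decays of momentum $p$ give a
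total LSP momentum with three-dimensional density $1/(8\pi p^2k)$ for $k<2p$. Its
transverse density is ${\rm arccosh}(2p/k_T)/(4\pi p^2)$, so the fraction of
events failing the cut behaves as $c^2\ln(1/c)$ at small $c$. In the geometric
chain the LSP energy is uniform, so the momentum density is at most a constant
times $1/k$. Its transverse projection is then square integrable, and the density
of $\pmiss$ is bounded. The fraction failing is only $O(c^2)$. This is why the
sharp statement is made for components and for weights.

The function $F$ is a convolution of the explicit kernel (\ref{spline}). We give
two lower bounds on it in closed form. The first follows by dropping $X_{*2}$.
With $c=m\sinh s_c$ and $y_k=(L-2k\ell-s_c)_+$, integration of $2h_*(s)\cosh s$
over $s>s_c$ gives
\begin{equation}
F(c)\geq\frac{2}{(2\sinh\ell)^n}\sum_k(-1)^k\binom nk
\left[\cosh s_c\,R_n(y_k)+\sinh s_c\,R_{n+1}(y_k)\right],\qquad
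R_n(y)=\sum_{j\geq0}\frac{y^{n+2j}}{(n+2j)!}. \label{single}
\end{equation}

The second depends on the masses only through the endpoint $p_*=m\sinh L$. For
massless visible products $p_*=(M^2-m^2)/2M$. Let $Y$ be a product of $n$
independent variables uniform on $[0,1]$, with density $\ln^{n-1}(1/y)/(n-1)!$.
Then
\begin{equation}
X_*\succeq p_*Y. \label{light}
\end{equation}
For $n=1$ this is an identity. For $n\geq2$, $h_*(s)$ is proportional to the
volume of a hyperplane section of an $n$-dimensional cube. By Brunn's theorem,
the $(n-1)$th root of the volume of parallel sections of a convex body in $n$
dimensions is concave on its support~\cite{Gardner}. The ratio of the densities
of $|X_*|$ and $p_*Y$ at $m\sinh s$ is proportional to the $(n-1)$th power of
\[
\frac{h_*(s)^{1/(n-1)}}{L-s}\cdot\frac{L-s}{\ln\sinh L-\ln\sinh s}.
\]
The first factor is nondecreasing by Brunn's theorem, since $h_*(L)=0$. The
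second is nondecreasing because $\ln\sinh$ is concave. The crossing rule gives
Eq.~(\ref{light}). By Eq.~(\ref{spline}) the two densities coincide in the limit
$m\to0$ at fixed $p_*$.

Attach a random sign to $Y$, which makes it symmetric and unimodal, and repeat
the replacements used for Eq.~(\ref{main}). With $t=c/p_*$ and independent
$Y_{1,2}$ we find
\begin{equation}
F(c)\ \geq\ F_n^0(t)\equiv\tfrac12\Prob(Y_1+Y_2>t)+\tfrac12\Prob(|Y_1-Y_2|>t).
\end{equation}
This is the sharp floor when $p_*$ is fixed and the LSP mass is free. For $n=2$
and $0<t\leq1$, let $B(t)=\frac14-t+\frac34t^2-\frac12t^2\ln t$. Direct
integration gives
\begin{align*}
\Prob(Y_1+Y_2\leq t)&=\frac{t^2}{4}\Big[2\ln^2t-6\ln t+7-\frac{\pi^2}{3}\Big],\\
\tfrac12\Prob(|Y_1-Y_2|>t)&=\int_0^{1-t}B'(t+y)\ln y\,dy\\
&=\frac12-\frac{9t}4+\frac{t^2}4\left[7-3\ln t+\ln^2t+2\,{\rm Li}_2(1-t)\right]
-B(t)\ln(1-t),
\end{align*}
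and hence
\begin{equation}
F_2^0(t)=1-\frac{9t}{4}+t^2\left[\frac78+\frac{\pi^2}{24}
+\frac12{\rm Li}_2(1-t)\right]-B(t)\ln(1-t). \label{two}
\end{equation}
For example, $F_2^0(1/2)\simeq0.286$ and $F_2^0(1)=(\pi^2-9)/24\simeq0.036$.

We now apply the observability criterion of~\cite{AHNNP}, namely
$S>\max(5\sqrt{SM},10)$, where $S$ and $SM$ are the expected signal and standard
model counts. Let $\beta(c)$ be the background cross section for the signature
$|\pmiss\cdot\ve|>c$. Let $\sigma$ be the cross section for events with both
chains in ${\cal C}(n,L)$. By Eq.~(\ref{main}), every such model is observable
once the integrated luminosity exceeds
\begin{equation}
{\cal L}_*=\max\left\{\frac{25\,\beta(c)}{\sigma^2F(c)^2},\
\frac{10}{\sigma F(c)}\right\}. \label{lumi}
\end{equation}
At a smaller luminosity the geometric benchmark fails the criterion. Thus
${\cal L}_*$ is the exact worst case for this signature at given $\sigma$. Like
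the criterion itself, it ignores systematic errors.

In practice one need not single out a direction. Weighting events by $w_c(\met)$
gives the same signal floor and, by azimuthal symmetry, the same mean background.
The background variance is smaller, since $w_c^2\leq w_c$.

\section{Least favorable benchmarks\label{bench}}

The minimum in Eq.~(\ref{main}) is taken over production as well as over spectra.
One may also ask which spectrum is least favorable when the parent momenta have a
given, realistic distribution. For the mean square missing energy the answer is
again Eq.~(\ref{geo}).

Let both chains consist of the same $n$ steps of type (a), with
$\sum_i\ell_i=L$. Equation~(\ref{kick}) shows that a step multiplies
$\langle\vu_T\rangle$ by $\cosh\ell_i$. It multiplies
$\langle\vu_T^2\rangle+\frac12$ by $\kappa_i=1+\frac43\sinh^2\ell_i$. Define
\[
K=\prod_i\kappa_i,\qquad C=\prod_i\cosh\ell_i,\qquad
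U=\frac{\langle P_{1T}^2+P_{2T}^2\rangle}{M^2},\qquad
Q=\frac{2\langle{\bf P}_{1T}\cdot{\bf P}_{2T}\rangle}{M^2}\geq-U .
\]
Then
\begin{equation}
\langle(\met)^2\rangle=m^2\left[K(1+U)+C^2Q-1\right]. \label{second}
\end{equation}
Setting $U=Q=0$ and $\ell_i=L/n$ gives the right side of Eq.~(\ref{rms}).

{\it For any fixed production with $U\leq8$, the geometric spectrum is the unique
minimum of Eq.~(\ref{second}).} To prove this, vary two steps $a$ and $b$ at
fixed sum. The variable $x=\cosh a\cosh b$ increases with $|a-b|$. Also
$y=\sinh a\sinh b=\cosh(a+b)-x<x$, and
$\kappa_a\kappa_b=\frac43x^2+\frac49y^2-\frac13$. The other steps contribute
factors $K_r$ and $C_r$, with $K_r\geq C_r^2$. The derivative of the bracket in
Eq.~(\ref{second}) with respect to $x$ is
\[
K_r\left(\frac83x-\frac89y\right)(1+U)+2xC_r^2Q\ >\ \frac29\,xC_r^2\,(8-U)\ \geq\ 0 .
\]
The equalizing moves of Sec.~(\ref{compare}) thus strictly lower the mean square,
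as claimed.

The constant 8 cannot be increased. For $n=2$, $Q=-U$, $a=b$ and $L\to\infty$,
the derivative divided by $x$ tends to $\frac29(8-U)$. The condition itself is
mild, since it only asks that the rms transverse momentum of a parent be at most
$2M$.

In Table~(\ref{floors}) we exhibit the floors for the cut of 200 GeV used
in~\cite{AHNNP}. The first three rows take the gluino and LSP masses from the
benchmarks C5, S6 and S3 of that work. Only these two masses are used, since the
full benchmark decays also contain top quarks and neutrinos. The other rows have
masses of present interest. Thus for a 2.5 TeV parent and a 500 GeV LSP, with
massless visible products, at least 70\% of the events pass the cut for every
chain of length 2. At least 39\% pass for every chain of length 5.

Long chains hide a massive LSP only slowly. Equation~(\ref{rms}) implies an rms
missing energy of at least $2mL/\sqrt{3n}$. For the masses just quoted,
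Eq.~(\ref{rms}) itself shows that the rms value cannot fall below 200 GeV unless
$n\geq24$.

Table~(\ref{spectra}) compares the geometric spectra with evenly spaced ones,
which generalize the usual halfway choice. For the masses shown, even spacing
overstates the smallest rms missing energy by 11\% to 36\%. This suggests
including Eq.~(\ref{geo}) among the simulated benchmarks whenever a reach is
meant to apply to a whole class of cascades.

As an illustration of Eq.~(\ref{lumi}), consider a 2 TeV gluino at
$\sqrt s=14$ TeV with heavy light-flavor squarks, for which
$\sigma\simeq1.7$ fb~\cite{Baer16}. Let it decay as
$\tilde g\to\bar b\tilde b\to b\bar b\chi_1^0$ or its conjugate, and neglect the
$b$ mass. Take any on-shell sbottom mass and any LSP mass below 200 GeV, so that
$p_*\geq990$ GeV. For $c=500$ GeV, Eq.~(\ref{two}) gives $F\geq0.28$, and thus a
signal of at least 0.47 fb. With 3~ab$^{-1}$ the whole family meets the criterion
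provided that $\beta(c)<26$ fb. We have not evaluated $\beta(c)$, so this is a
requirement on the background and not a projected reach.

\section{Conclusions\label{concl}}

We have determined the least favorable missing energy signal for SUSY cascades
of bounded length. The minimum over all intermediate masses and all production
mechanisms is attained by a geometric spectrum. This holds for a cut on a
component of the missing momentum at every threshold, and for all positive
moments of $\met$. For the usual cut on $\met$ it gives the two-sided estimate of
Eq.~(\ref{hard}). Three-body decays and chargino spin correlations are included
by counting them as additional steps, and massive visible products are included
through Eq.~(\ref{budget}). The missing energy requirement, which was checked for
individual benchmarks in~\cite{AHNNP} and in later simulations, is thereby
controlled for whole classes of spectra at once.

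The limits of the analysis should be kept in view. Chains with neutrinos are not
covered. The efficiencies of jet, sphericity and angular cuts, which a real
search needs to suppress backgrounds, are not bounded. The floors are weak for
compressed spectra, where the signal comes from recoil against initial state
radiation, and they are conservative when the parents are boosted. Within these
limits the bound $F(c)$ cannot be improved, and the geometric spectra provide
benchmarks whose choice is fixed by the kinematics.

\section{Tables\label{tables}}

All entries are evaluations of the closed formulas above. No simulation is
involved.

\begin{table}[h!]
\centering
{\bf Missing energy floors for all cascades of length at most $\bm n$}\\[2mm]
\begin{tabular}{|l|cc||ccc||ccc|}
\hline
 & & & \multicolumn{3}{c||}{rms $\met$} &
\multicolumn{3}{c|}{$\Prob(\met>200~{\rm GeV})$}\\
Masses from & $M$ & $m$ & $n=2$ & $n=3$ & $n=5$ & $n=2$ & $n=3$ & $n=5$\\
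\hline
C5 & 680 & 123 & 246 & 184 & 130 & 0.19 & 0.036 & 0.003\\
S6 & 709 & 159 & 255 & 195 & 140 & 0.20 & 0.045 & 0.005\\
S3 & 817 & 188 & 294 & 225 & 162 & 0.27 & 0.082 & 0.016\\
\hline
 & 2000 & 100 & 694 & 466 & 276 & 0.64 & 0.32 & 0.13\\
 & 2500 & 500 & 904 & 684 & 487 & 0.70 & 0.54 & 0.39\\
 & 2500 & 1000 & 830 & 660 & 497 & 0.66 & 0.55 & 0.42\\
\hline
\end{tabular}
\caption{Lower bounds for massless visible products and any production
mechanism, rounded down. Masses and energies are in GeV. The rms floors are sharp
and follow from Eq.~(\ref{rms}). The acceptances are lower bounds on $F$, taken
from Eq.~(\ref{two}) for $n=2$ and from Eq.~(\ref{single}) for $n=3,5$.}
\label{floors}
\end{table}

\begin{table}[h!]
\centering
{\bf Least favorable and evenly spaced benchmarks}\\[2mm]
\begin{tabular}{|c||l|c||l|c||c|}
\hline
$n$ & Geometric masses & rms $\met$ & Evenly spaced masses & rms $\met$ & Ratio\\
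\hline
2 & 447 & 694 & 1050 & 772 & 1.11\\
3 & 737, 271 & 466 & 1367, 733 & 581 & 1.25\\
4 & 946, 447, 211 & 346 & 1525, 1050, 575 & 469 & 1.36\\
\hline
\end{tabular}
\caption{Intermediate masses for $M=2000$ GeV and $m=100$ GeV, and the rms missing
energy from Eq.~(\ref{second}) for parents with no transverse momentum. Masses
and energies are in GeV.}
\label{spectra}
\end{table}

\begin{thebibliography}{99}
\bibitem{AHNNP} B.~Altunkaynak, M.~Holmes, P.~Nath, B.~D.~Nelson and G.~Peim,
Phys.\ Rev.\ D {\bf 82}, 115001 (2010), arXiv:1008.3423.
\bibitem{Baer10} H.~Baer, V.~Barger, A.~Lessa and X.~Tata,
JHEP {\bf 06} (2010) 102, arXiv:1004.3594.
\bibitem{ATLAS} ATLAS Collaboration, JHEP {\bf 02} (2021) 143, arXiv:2010.14293.
\bibitem{Baer16} H.~Baer, V.~Barger, J.~S.~Gainer, P.~Huang, M.~Savoy,
D.~Sengupta and X.~Tata, Eur.\ Phys.\ J.\ C {\bf 77}, 499 (2017),
arXiv:1612.00795.
\bibitem{SMS} D.~Alves {\it et al.}, J.\ Phys.\ G {\bf 39}, 105005 (2012),
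arXiv:1105.2838.
\bibitem{Alwall} J.~Alwall, M.-P.~Le, M.~Lisanti and J.~G.~Wacker,
Phys.\ Rev.\ D {\bf 79}, 015005 (2009), arXiv:0809.3264.
\bibitem{photini} M.~Baryakhtar, N.~Craig and K.~Van Tilburg,
JHEP {\bf 07} (2012) 164, arXiv:1206.0751.
\bibitem{stealth} J.~Fan, M.~Reece and J.~T.~Ruderman,
JHEP {\bf 11} (2011) 012, arXiv:1105.5135.
\bibitem{Cohen} T.~Cohen, M.~J.~Dolan, S.~El Hedri, J.~Hirschauer, N.~Tran and
A.~Whitbeck, JHEP {\bf 08} (2016) 038, arXiv:1605.01416.
\bibitem{AFK} See, e.g., K.~Agashe, R.~Franceschini and D.~Kim,
Phys.\ Rev.\ D {\bf 88}, 057701 (2013), arXiv:1209.0772.
\bibitem{Mardon} J.~Mardon, Y.~Nomura, D.~Stolarski and J.~Thaler,
JCAP {\bf 05} (2009) 016, arXiv:0901.2926.
\bibitem{Elor} G.~Elor, N.~L.~Rodd and T.~R.~Slatyer,
Phys.\ Rev.\ D {\bf 91}, 103531 (2015), arXiv:1503.01773.
\bibitem{KTS} F.~I.~Karpelevich, V.~N.~Tutubalin and M.~G.~Shur,
Theory Probab.\ Appl.\ {\bf 4}, 399 (1959).
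\bibitem{Klyachko} A.~A.~Klyachko, Linear Algebra Appl.\ {\bf 319}, 37 (2000).
\bibitem{Birnbaum} Z.~W.~Birnbaum, Ann.\ Math.\ Statist.\ {\bf 19}, 76 (1948).
\bibitem{Proschan} F.~Proschan, Ann.\ Math.\ Statist.\ {\bf 36}, 1703 (1965).
\bibitem{Majorana} A.~B.~Balantekin, A.~de Gouv\^ea and B.~Kayser,
Phys.\ Lett.\ B {\bf 789}, 488 (2019), arXiv:1808.10518;
A.~de Gouv\^ea, P.~J.~Fox, B.~J.~Kayser and K.~J.~Kelly,
Phys.\ Rev.\ D {\bf 104}, 015038 (2021), arXiv:2104.05719.
\bibitem{Gardner} R.~J.~Gardner, Bull.\ Amer.\ Math.\ Soc.\ {\bf 39}, 355 (2002).
\end{thebibliography}

\end{document}
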